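\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\EndProof}{\hfill$\square$\bigskip}

\begin{document}

\title{The derived length of a finitely presented group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the lengths of the transfinite derived series of finitely
presented groups are exactly the ordinals up to and including the
Church--Kleene ordinal. The proof uses a version of Higman's embedding
theorem that preserves the derived series from the term $\omega^2$ onwards.
\end{abstract}

\section{Introduction}

The derived series of a group $G$ is extended to all ordinals by setting
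$$G^{(0)}=G,\qquad G^{(\alpha+1)}=[G^{(\alpha)},G^{(\alpha)}],\qquad
G^{(\lambda)}=\bigcap_{\alpha<\lambda}G^{(\alpha)}\quad
(\lambda \mbox{ a limit ordinal}).$$
Its {\it length} $\ell(G)$ is the least $\alpha$ with
$G^{(\alpha)}=G^{(\alpha+1)}$. The term at which it stops is the largest
perfect subgroup $P(G)$, and $G$ is called {\it hypoabelian} if $P(G)=1$. If
$G$ is the fundamental group of a complex, then $\ell(G)$ is the number of
times one has to pass to the universal abelian cover before the first homology
vanishes. Transfinite towers of this kind occur in work of J.~F.~Adams
\cite{adams} and R.~Strebel \cite{strebel} on $2$-complexes and knot groups.

A.~I.~Mal'cev \cite{malcev} showed that every ordinal is the length of the
derived series of some group. Much less is known about finitely presented
groups. R.~Mikhailov \cite[Problem 17.82]{kourovka} asked whether they all
satisfy $\ell(G)\le\omega$, and V.~A.~Roman'kov \cite{romankov} found one
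that does not. This leaves the problem of determining which lengths occur. We
know of no earlier finitely presented example with $\ell(G)\ge\omega^2$. The
same threshold appears in M.~Bridson's study \cite{bridson} of the analogous
invariant for residual finiteness, where the finitely presented examples all
lie below $\omega^2$.

An ordinal is {\it computable} if it is the order type of a computable
well-ordering of a set of natural numbers. The computable ordinals are those
below the Church--Kleene ordinal $\CK$. We prove the following.

\begin{theorem}\label{main}
Let $\alpha$ be an ordinal.
\begin{enumerate}
\item[(i)] There is a finitely presented group $G$ with $\ell(G)=\alpha$ if
and only if $\alpha\le\CK$.
\item[(ii)] There is a finitely presented hypoabelian group $G$ with
$\ell(G)=\alpha$ if and only if $\alpha<\CK$. In this case $G$ can be chosen
torsion free.
\end{enumerate}
\end{theorem}

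The upper bounds follow quickly from the theory of inductive definitions, so
the content of the theorem is in the examples. These depend on an embedding
theorem. We call a group {\it recursively presented} if it has a presentation
with generators $x_0,x_1,\ldots$ and a recursively enumerable set of relators.

\begin{theorem}\label{embed}
Let $H$ be a recursively presented group and let $C$ be a cyclic central
subgroup of $H$, possibly trivial. Then $H$ embeds in a finitely presented
group $G$ in such a way that $C$ is central in $G$ and the following hold.
\begin{enumerate}
\item[(a)] $G^{(\alpha)}\cap H=H^{(\alpha)}$ for all $\alpha\ge\omega^2$.
\item[(b)] If $\lambda\ge\omega^2$ is a limit ordinal and $H^{(\lambda)}=C$,
then $G^{(\lambda)}=C$.
\item[(c)] If $H/C$ is torsion free then so is $G/C$.
\end{enumerate}
\end{theorem}

From these two theorems we deduce: a Higman embedding theorem for hypoabelian
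groups; the existence of torsion free hyperbolic groups of every length
$\alpha\le\CK$; the $\Pi^1_1$-completeness of the problem of recognising
hypoabelian groups from finite presentations.

\medskip
The ingredients are classical. Long derived series are supplied by the
unitriangular groups of D.~H.~McLain \cite{mclain}. The embedding is
G.~Higman's ``rope trick'' \cite{higman}, \cite[Section IV.7]{ls}. We arrange
for the finitely presented overgroup given by Higman's theorem to enter only
through K.~A.~Mihailova's fibre product \cite{mihailova}, so that its own
derived series plays no part. To pass from one successor ordinal to the next
we adapt the device by which G.~Baumslag \cite{baumslag} and
V.~N.~Remeslennikov derived infinitely many commutator relations from one.
A Higman embedding that preserves a different invariant, the torsion length,
was given by M.~Chiodo and R.~Vyas \cite{chiodo}.

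Ordinals below $\omega^2$ need none of this, and we treat them first.

\section{The case $\alpha<\omega^2$}

\noindent{\bf Notation.} Our conventions are ${}^xy=xyx^{-1}$ and
$[x,y]={}^xy\,y^{-1}$, and $G'$ stands for $G^{(1)}$. Limit ordinals are
nonzero. All direct products are restricted.

\medskip
The following facts are immediate by transfinite induction. We have
$(G^{(\alpha)})^{(\beta)}=G^{(\alpha+\beta)}$. A homomorphism $G\to H$ carries
$G^{(\alpha)}$ into $H^{(\alpha)}$. The derived series of a direct product is
the product of the derived series of the factors. If $N$ is normal in $G$ and
$N\le G^{(\alpha)}$, then
\begin{equation}\label{quot}
(G/N)^{(\beta)}=G^{(\beta)}/N\qquad(\beta\le\alpha).
\end{equation}
For a hypoabelian group, $\ell(G)$ is the least $\alpha$ with
$G^{(\alpha)}=1$. A nonabelian free group is hypoabelian of length $\omega$.

Let $F$ be a free group of rank two, and fix an epimorphism from $F$ to the
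alternating group $A_5$. Through it $F$ permutes the coordinates of the direct
power $G^5$ of any group $G$.

\begin{lemma}\label{shift}
If $G\ne1$ is hypoabelian, then $W=G^5\rtimes F$ is hypoabelian and
$\ell(W)=\omega+\ell(G)$.
\end{lemma}

\Proof Let $D$ be the kernel of the homomorphism $G^5\to G/G'$ that multiplies
the coordinates. Write $g_i$ for the element $g\in G$ placed in the $i$th
coordinate. For distinct $i,j,k$ we have
$[g_ig_j^{-1},h_ih_k^{-1}]=[g,h]_i$. It follows that $D$ is generated by the
elements $g_ig_j^{-1}$ and that $D'=(G')^5$.

Let $n$ be finite. Since $A_5$ is perfect, $F^{(n)}$ contains an element $f$
that moves coordinate $i$ to coordinate $j$. So
$g_ig_j^{-1}=[g_i,f]\in W^{(n)}$, and therefore $D\le W^{(\omega)}$. On the
other hand $W/D\cong G/G'\times F$ is residually soluble. Hence
$$W^{(\omega)}=D\ne1,\qquad
W^{(\omega+\beta)}=D^{(\beta)}=(G^{(\beta)})^5\quad(\beta\ge1),$$
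and the lemma follows. \EndProof

\begin{corollary}\label{small}
Every $\alpha<\omega^2$ is the length of a torsion free, finitely presented,
hypoabelian group.
\end{corollary}

\Proof The group of upper unitriangular integer matrices of size $2^n$ has
length $n$, and $F$ has length $\omega$. If $G$ is torsion free and finitely
presented then so is $G^5\rtimes F$. Now apply Lemma \ref{shift} repeatedly.
\EndProof

\section{The case $\alpha\ge\omega^2$}

We first construct recursively presented examples. Let $\Omega$ be a partially
ordered set. Consider the ring with $\ZZ$-basis consisting of $1$ and symbols
$e_{xy}$ for $x<y$ in $\Omega$, where $e_{xy}e_{yz}=e_{xz}$ and
$e_{xy}e_{y'z}=0$ for $y\ne y'$. If $\rho$ is a transitive relation contained
in $<$, let $J(\rho)$ be the span of the $e_{xy}$ with $(x,y)\in\rho$. This is
a locally nilpotent ring, so $U(\rho)=1+J(\rho)$ is a group. When $\rho$ is
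the whole relation $<$ we write $J(\Omega)$ and $U(\Omega)$. If $\Omega$ is
computable then $U(\Omega)$ is a computable group, and its multiplication
table is a recursive presentation.

Define a decreasing sequence of transitive relations by letting $\rho_0$ be
$<$ and putting
$$\rho_{\alpha+1}=\rho_\alpha\circ\rho_\alpha,\qquad
\rho_\lambda=\bigcap_{\alpha<\lambda}\rho_\alpha .$$
In the next lemma $2^\alpha$ denotes ordinal exponentiation.

\begin{lemma}\label{mcl}
We have $U(\Omega)^{(\alpha)}=U(\rho_\alpha)$ for all $\alpha$. If $x<y$ and
the interval $[x,y)=\{z: x\le z<y\}$ is well-ordered, then
$(x,y)\in\rho_\alpha$ if and only if $[x,y)$ has order type at least
$2^\alpha$.
\end{lemma}

\Proof The group $U(\rho)$ is generated by the $1+e_{xy}$ with
$(x,y)\in\rho$. Indeed, it suffices to check this for finite $\rho$, where it
follows from the finite filtration by the subgroups $1+J(\rho)^k$. The map
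$1+j\mapsto j+J(\rho)^2$ is a homomorphism from $U(\rho)$ to an abelian group,
and its kernel is $1+J(\rho)^2=U(\rho\circ\rho)$. Since
$[1+e_{xy},1+e_{yz}]=1+e_{xz}$, we get $U(\rho)'=U(\rho\circ\rho)$. As
$\rho\mapsto U(\rho)$ preserves intersections, the first assertion follows.

The second assertion is clear for $\alpha=0$. A well-ordered set splits into
an initial and a final segment, both of type at least $2^\alpha$, exactly when
its type is at least $2^\alpha+2^\alpha=2^{\alpha+1}$. This gives the
successor step. The limit step holds because
$2^\lambda=\sup_{\alpha<\lambda}2^\alpha$. \EndProof

For a linear order $W$, let $2^W$ be the set of finite subsets of $W$, with
$a<b$ when the largest element of their symmetric difference lies in $b$. This
linear order is computable if $W$ is. If $W$ is well-ordered of type $\alpha$,
then $2^W$ is well-ordered of type $2^\alpha$.

\begin{corollary}\label{seed}
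For each computable limit ordinal $\lambda$ there is a recursively presented
group $H$ such that $H^{(\lambda)}$ is infinite cyclic and central, and
$H/H^{(\lambda)}$ is torsion free.
\end{corollary}

\Proof Let $L$ be a computable well-ordering of type $2^\lambda$, which is a
limit ordinal. Take pairwise disjoint and incomparable copies of the chains
$L_b=\{a\in L:a\le b\}$, one for each $b\in L$. Adjoin a least element $0$ and
a greatest element $1$ to obtain a computable poset $\Omega$, and put
$H=U(\Omega)$.

If $x<y$ and $(x,y)\ne(0,1)$, then $[x,y)$ lies in a chain $\{0\}\cup L_b$.
This chain has type less than $2^\lambda$, so $(x,y)\notin\rho_\lambda$. For
each $\alpha<\lambda$ some $L_b$ has type at least $2^\alpha$. Lemma
\ref{mcl}, applied to the chain $\{0\}\cup L_b\cup\{1\}$, then gives
$1+e_{01}\in H^{(\alpha)}$. Thus $H^{(\lambda)}=1+\ZZ e_{01}$.

This subgroup is central because $e_{01}$ annihilates $J(\Omega)$ on both
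sides. The quotient is $1+\bar J$, where $\bar J=J(\Omega)/\ZZ e_{01}$ is a
nil ring with torsion free additive group. For $j\in\bar J$ and $n\ge1$ we
have $(1+j)^n-1=j(n+j')$ with $j'$ nilpotent, and this vanishes only if $j=0$.
\EndProof

We turn to Theorem \ref{embed}. The role of $\omega^2$ comes from the equality
$\mu+\alpha=\alpha$ for $\mu<\omega^2\le\alpha$. If $N$ is normal in $G$ and
$(G/N)^{(\mu)}=1$ for some $\mu<\omega^2$, then
$G^{(\mu+\alpha)}\le N^{(\alpha)}\le G^{(\alpha)}$, and so
\begin{equation}\label{absorb}
G^{(\alpha)}=N^{(\alpha)}\qquad(\alpha\ge\omega^2).
\end{equation}
We also need a lemma on free products. For $\lambda=\omega$ it is due to
K.~W.~Gruenberg \cite{gruenberg}.

\begin{lemma}\label{free}
Let $\lambda$ be a limit ordinal and let $A$ be a free product of groups $A_i$
with $A_i^{(\lambda)}=1$. Then $A^{(\lambda)}=1$.
\end{lemma}

\Proof Let $1\ne w\in A$. There is a $\beta<\lambda$ such that each syllable
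of the normal form of $w$ has nontrivial image in the relevant group
$\bar A_i=A_i/A_i^{(\beta)}$. So $w$ has nontrivial image in the free product
$\bar A$ of the $\bar A_i$. By (\ref{quot}) we have $\bar A_i^{(\beta)}=1$.
The kernel of the map from $\bar A$ to the direct product of the $\bar A_i$ is
free, by the Kurosh subgroup theorem. Hence $\bar A^{(\beta+\omega)}=1$. Since
$\beta+\omega\le\lambda$, we conclude that $w\notin A^{(\lambda)}$. \EndProof

Let $H$ be any group with a cyclic central subgroup $C$. Suppose given a group
$\Gamma$, a subgroup $\Lambda\le\Gamma$ and an epimorphism
$\varphi\colon\Lambda\to H$. Define $G(\Gamma,\varphi)$ to be the quotient of
$\Gamma*H*\langle t\rangle$ by the relations
\begin{equation}\label{rels}
{}^\gamma h=h,\qquad {}^\gamma t=t\,\varphi(\gamma),\qquad [z,t]=[z,g]=1
\end{equation}
for $\gamma\in\Lambda$, $h\in H$, $z\in C$ and $g\in\Gamma$. This group is
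generated by $\Gamma$ and $t$, and the image of $C$ is central in it.

\begin{lemma}\label{rope}
Put $G=G(\Gamma,\varphi)$.
\begin{enumerate}
\item[(i)] The map $H\to G$ is injective. If $\Gamma$ is torsion free and
$\Gamma^{(\mu)}=1$ for some $\mu<\omega^2$, then it has properties (a), (b)
and (c) of Theorem \ref{embed}.
\item[(ii)] Suppose that $\Gamma$ is finitely presented, that $\Lambda$ is
finitely generated, and that $\ker\varphi$ is the normal closure in $\Lambda$
of a finite set. Then $G$ is finitely presented.
\end{enumerate}
\end{lemma}

\Proof (i) Let $B=H*_C(C\times\langle t\rangle)$. The group $\Lambda$ acts on
$B$ by $\gamma\cdot h=h$ and $\gamma\cdot t=t\varphi(\gamma)$. Choose a set
$T$ of representatives for the left cosets of $\Lambda$ in $\Gamma$, with
$1\in T$. Let $N$ be the free product, amalgamated over $C$, of copies
$B_\tau=\{b_\tau:b\in B\}$ of $B$ indexed by $\tau\in T$. Then $\Gamma$ acts
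on $N$ by
$$g\cdot b_\tau=(\gamma\cdot b)_{\tau'},\qquad\mbox{where }
g\tau=\tau'\gamma,\ \tau'\in T,\ \gamma\in\Lambda .$$
When $B$ is identified with $B_1$, the relations (\ref{rels}) hold in
$N\rtimes\Gamma$. The resulting homomorphism $G\to N\rtimes\Gamma$ has an
inverse, which is the identity on $\Gamma$ and sends $b_\tau$ to ${}^\tau b$.
So $G=N\rtimes\Gamma$, and $H$ embeds in $G$.

Under the stated hypotheses, (\ref{absorb}) gives $G^{(\alpha)}=N^{(\alpha)}$
for $\alpha\ge\omega^2$. There is a retraction $N\to H$ with
$h_\tau\mapsto h$ and $t_\tau\mapsto1$. Hence
$N^{(\alpha)}\cap H=H^{(\alpha)}$, which proves (a).

The group $N/C$ is a free product of copies of $H/C$ and of $\ZZ$. This proves
(c), because $G/C=(N/C)\rtimes\Gamma$. If $H^{(\lambda)}=C$, then
$(H/C)^{(\lambda)}=1$ by (\ref{quot}), and so $(N/C)^{(\lambda)}=1$ by Lemma
\ref{free}. Thus $N^{(\lambda)}\le C=H^{(\lambda)}\le N^{(\lambda)}$, which
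proves (b).

(ii) For $\gamma\in\Lambda$ put
$\psi(\gamma)=t^{-1}\,{}^\gamma t\in\Gamma*\langle t\rangle$. Then
\begin{equation}\label{cocycle}
\psi(\gamma\gamma')=\psi(\gamma)\;{}^\gamma\psi(\gamma').
\end{equation}
Let $Y$ be a finite generating set for $\Lambda$, let $S$ be a finite set with
normal closure $\ker\varphi$, and choose $\zeta\in\Lambda$ so that
$\varphi(\zeta)$ generates $C$. Let $\widehat G$ be the quotient of
$\Gamma*\langle t\rangle$ by the relations
$$[y,\psi(y')]=1\quad(y,y'\in Y),\qquad \psi(s)=1\quad(s\in S),$$
together with finitely many relations making $\psi(\zeta)$ central. This group
is finitely presented. In $G$ we have $\psi(\gamma)=\varphi(\gamma)$, so there
is a homomorphism $\widehat G\to G$ fixing $\Gamma$ and $t$.

Consider those $\gamma\in\Lambda$ for which $\psi(\gamma)$ commutes with
$\Lambda$ in $\widehat G$. By (\ref{cocycle}) they form a subgroup. It
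contains $Y$, so it is all of $\Lambda$. By (\ref{cocycle}) again,
$\psi\colon\Lambda\to\widehat G$ is a homomorphism. It kills $S$, and so
induces a homomorphism $H\to\widehat G$. With this map the relations
(\ref{rels}) hold in $\widehat G$, and we obtain an inverse to
$\widehat G\to G$. \EndProof

\noindent{\bf Proof of Theorem \ref{embed}.}
Properties (a), (b) and (c) are preserved when embeddings are composed. We
apply Lemma \ref{rope} twice, with the same central subgroup $C$.

{\it Step 1.} Let $\Gamma$ be free on $a,b$. The elements $a_i=b^iab^{-i}$
$(i\ge0)$ freely generate a subgroup $\Lambda$. Define $\varphi(a_i)=x_i$,
where $x_0,x_1,\ldots$ are the generators of $H$, and put
$H_1=G(\Gamma,\varphi)$. The embedding $H\le H_1$ satisfies (a), (b) and (c).
It suffices to impose (\ref{rels}) on generators, and each $x_i$ can be
eliminated using $x_i=t^{-1}a_ita_i^{-1}$. So $H_1$ has a recursively
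enumerable presentation on the generators $a,b,t$.

{\it Step 2.} Higman's theorem \cite{higman} says that a finitely generated,
recursively presented group embeds in a finitely presented group. So
$H_1\le Q=\langle X\mid R\rangle$ with $X$ and $R$ finite. We may assume that
a subset $X_0\subseteq X$ generates $H_1$. Let $F$ be free on $X$, and let
$$\Delta=\{(u,v)\in F\times F:\ u=v\mbox{ in }Q\}.$$
This subgroup is generated by the pairs $(x,x)$ with $x\in X$ and $(r,1)$ with
$r\in R$. The HNN extension
$$\Gamma=\langle F\times F,\ s\mid [s,\delta]=1\ \ (\delta\in\Delta)\rangle$$
is therefore finitely presented. The kernel of the retraction
$\Gamma\to F\times F$ that kills $s$ acts freely on the Bass--Serre tree, so
it is free. Hence $\Gamma$ is torsion free and $\Gamma^{(\omega+\omega)}=1$.

Let $E=\langle X_0\rangle\times1\le F\times F$. Then $K=E\cap\Delta$ is the
kernel of the natural epimorphism $E\to H_1$. By Britton's lemma, the subgroup
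$\Lambda=\langle E,{}^sE\rangle$ of $\Gamma$ is the amalgamated product
$E*_K{}^sE$. So there is an epimorphism $\varphi\colon\Lambda\to H_1$ which is
the natural map on $E$ and is trivial on ${}^sE$. The quotient of $\Lambda$ by
the normal closure of ${}^sE$ is $E/K=H_1$, so this normal closure is
$\ker\varphi$. As $E$ is finitely generated, both parts of Lemma \ref{rope}
apply to $H_1$. The group $G=G(\Gamma,\varphi)$ has the required properties.
\EndProof

Theorem \ref{embed} will give the lengths $\lambda$ and $\lambda+1$. The next
lemma gives the remaining successors.

\begin{lemma}\label{succ}
Let $G$ be a finitely presented hypoabelian group with $\ell(G)=\alpha+1$,
where $\alpha\ge\omega$. Then there is a finitely presented hypoabelian group
$G^+$ with $\ell(G^+)=\alpha+2$. It is torsion free if $G$ is.
\end{lemma}

\Proof Let $X$ be a finite generating set for $G$, and let $M$ be the free
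left $\ZZ G$-module with basis $a,b$. Let $E$ be the free group on $u$, $v$
and symbols $f_x$ $(x\in X)$. Let $E$ act on $M$ by the $\ZZ G$-automorphisms
$$f_x\colon(a,b)\mapsto(a,xb),\qquad u\colon(a,b)\mapsto(a+b,b),\qquad
v\colon(a,b)\mapsto(b,a).$$
Put $G^+=M\rtimes(G\times E)$. This is torsion free if $G$ is.

The group $A=G^{(\alpha)}$ is abelian and nontrivial, and $E^{(\alpha)}=1$.
Hence $A\le(G^+)^{(\alpha)}\le MA$, and so $(G^+)^{(\alpha+1)}\le M$. Take
$1\ne g\in A$. The normal subgroup $(G^+)^{(\alpha)}$ contains $g$ and
$[g,a]=(g-1)a$. Therefore $(G^+)^{(\alpha+1)}$ contains $(g-1)^2a$, which is
nonzero. Thus $G^+$ is hypoabelian of length $\alpha+2$.

It remains to find a finite presentation. Let $\widehat G$ be obtained from
$G\times E$ by adding generators $a,b$ and the relations
$${}^{f_x}a=a,\quad{}^{f_x}b={}^xb,\quad{}^ua=ab,\quad{}^ub=b,\quad
{}^va=b,\quad{}^vb=a,\quad[a,b]=1 .$$
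It maps onto $G^+$. Since $E$ commutes with $G$, conjugation by $f_x^{\pm1}$
fixes $a$ and sends ${}^gb$ to ${}^{gx^{\pm1}}b$. So $[a,b]=1$ implies
$[a,{}^gb]=1$ for all $g\in G$. Conjugating by $u$ gives $[ab,{}^gb]=1$, and
hence $[b,{}^gb]=1$. Conjugating this by $v$ gives $[a,{}^ga]=1$. The subgroup
$\widehat M$ generated by all ${}^ga$ and ${}^gb$ is therefore abelian. It is
invariant under $G$ and under the generators of $E$ and their inverses, so it
is normal, with quotient $G\times E$. As a $\ZZ G$-module, $\widehat M$ is
generated by two elements that map to a basis of $M$. So $\widehat M\to M$ is
an isomorphism, and hence so is $\widehat G\to G^+$. \EndProof

For the upper bounds we quote C.~Spector's theorem on inductive definitions,
together with the closure theorem of \cite[Section 2B]{moschovakis}.

\begin{theorem}\label{spector}{\rm\cite{spector,moschovakis}}
Let $\Phi(S)=\{n:\theta(n,S)\}$ for $S\subseteq\mathbb N$, where $\theta$ is
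an arithmetical formula in which $S$ occurs only positively. Put
$S_0=\emptyset$, $S_{\alpha+1}=\Phi(S_\alpha)$, and take unions at limit
ordinals. Then the least $\alpha$ with $S_\alpha=S_{\alpha+1}$ is at most
$\CK$. It is less than $\CK$ if the fixed point $S_\alpha$ is
hyperarithmetical.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $G$ be finitely presented, and number the words in its generators
effectively. For a set $S$ of words, let $\Phi(S)$ consist of the words $w$
with the following property: whenever $w=[u_1,v_1]\cdots[u_k,v_k]$ in $G$ with
$k\ge0$, some $u_i$ or $v_i$ lies in $S$. This condition is arithmetical and
positive in $S$. By induction, $S_\alpha$ is the set of words representing
elements outside $G^{(\alpha)}$. Theorem \ref{spector} gives $\ell(G)\le\CK$.
If $G$ is hypoabelian, then the fixed point is the complement of the
recursively enumerable set of words equal to $1$, and so $\ell(G)<\CK$.

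Now let $\alpha<\CK$. By Corollary \ref{small} we may suppose that
$\alpha=\lambda+n$, where $\lambda\ge\omega^2$ is a computable limit ordinal
and $n$ is finite. Apply Theorem \ref{embed} to the group $H$ of Corollary
\ref{seed}, with $C=H^{(\lambda)}$. We obtain a finitely presented group $G$
with $G^{(\lambda)}=C\cong\ZZ$ and with $G/C$ torsion free. So $G$ is torsion
free and hypoabelian of length $\lambda+1$. This settles the case $n=1$, and
Lemma \ref{succ} then settles $n\ge2$. For $n=0$ take the finitely presented
group $G/C$. By (\ref{quot}) we have $(G/C)^{(\lambda)}=1$. No earlier term is
trivial, since $G^{(\beta)}=C$ with $\beta<\lambda$ would give
$G^{(\lambda)}\le G^{(\beta+1)}=1$. This proves (ii).

It remains to realise $\CK$. List all finite presentations effectively, and
let $H$ be the direct product of the groups they define. Then $H$ is
recursively presented, and by (ii) we have $H^{(\alpha)}\ne H^{(\alpha+1)}$
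for every $\alpha<\CK$. Apply Theorem \ref{embed} with $C=1$. By (a), the
resulting finitely presented group satisfies $G^{(\alpha)}\ne G^{(\alpha+1)}$
for $\omega^2\le\alpha<\CK$. Hence $\ell(G)=\CK$. \EndProof

\section{Geometric and algorithmic applications}

We first record the form that Higman's theorem takes for hypoabelian groups.

\begin{corollary}\label{hig}
A finitely generated group embeds in a finitely presented hypoabelian group if
and only if it is recursively presented and hypoabelian. No finitely presented
hypoabelian group contains all the others.
\end{corollary}

\Proof The conditions are clearly necessary. If $H$ satisfies them, choose a
limit ordinal $\lambda\ge\omega^2$ with $H^{(\lambda)}=1$ and apply Theorem
\ref{embed}(b) with $C=1$. A subgroup of a hypoabelian group $G$ has length at
most $\ell(G)$. So the second assertion follows from Theorem \ref{main}(ii),
there being no largest computable ordinal. \EndProof

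The construction of E.~Rips \cite{rips}, with two extra relators to make the
kernel perfect, transfers Theorem \ref{main}(i) to small cancellation groups.

\begin{corollary}\label{hyp}
Every $\alpha\le\CK$ is the length of a torsion free hyperbolic group which is
the fundamental group of a finite aspherical $2$-complex.
\end{corollary}

\Proof Let $G=\langle X\mid R\rangle$ be a finite presentation with
$\ell(G)=\alpha$, the relators being nonempty reduced words. Take new letters
$a,b$. Let $s_1,\ldots,s_k$ be a list of the words in $R$, the words
$x^\epsilon cx^{-\epsilon}$ with $x\in X$, $c\in\{a,b\}$, $\epsilon=\pm1$, and
the two words $a$ and $b$. For a large integer $m$ put
$$w_j=\prod_{i=jm+1}^{jm+m}[a,b^i],\qquad
\widetilde G=\langle X,a,b\mid s_1w_1,\ldots,s_kw_k\rangle .$$
After cyclic reduction each relator has length at least $2m^2$. For
$m<i\le(k+1)m$, each of the words $ab^{i}a^{-1}$ and $ab^{-i}a^{-1}$ occurs
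exactly once among the cyclic relators and their inverses. So no relator is a
proper power, and no piece contains one of these words. Pieces therefore have
length at most $3(k+1)m+2+\max_j|s_j|$, and the presentation satisfies
$C'(1/6)$ when $m$ is large. By small cancellation theory
\cite[Chapter V]{ls}, the presentation is aspherical and $\widetilde G$ is
torsion free and hyperbolic.

The relators show that $K=\langle a,b\rangle$ is normal and perfect, and that
$\widetilde G/K\cong G$. A perfect subgroup lies in every term of the derived
series, so $\ell(\widetilde G)=\ell(G)$ by (\ref{quot}). \EndProof

Finally, we determine how hard it is to detect perfect subgroups.

\begin{corollary}\label{complexity}
The set of finite presentations that define hypoabelian groups is
$\Pi^1_1$-complete. There is a finitely presented group $G$ for which the set
of words representing elements of $P(G)$ is $\Sigma^1_1$-complete.
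\end{corollary}

\Proof A word represents an element of $P(G)$ if and only if it belongs to a
set $S$ of words, each of which is equal in $G$ to a product of commutators of
members of $S$. This is a $\Sigma^1_1$ condition, uniformly in the
presentation. So the two sets are $\Pi^1_1$ and $\Sigma^1_1$ respectively.

There is a uniformly computable sequence of linear orders $W_n$ for which
$\{n: W_n\mbox{ is well-ordered}\}$ is $\Pi^1_1$-complete
\cite[Chapter 16]{rogers}. Let $\Omega_n$ be $2^{W_n}$ with a greatest element
$\infty$ adjoined. Put $U_n=U(\Omega_n)$ and $h_n=1+e_{\emptyset,\infty}$. If
$W_n$ is well-ordered, then $U_n$ is hypoabelian by Lemma \ref{mcl}. Otherwise
take $w_1>w_2>\cdots$ in $W_n$. The finite subsets of $\{w_1,w_2,\ldots\}$,
together with $\infty$, form a chain isomorphic to the dyadic rationals in
$[0,1]$. This chain is dense, so its group is perfect by Lemma \ref{mcl}, and
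that group contains $h_n$. Thus
$$W_n\mbox{ is well-ordered}\iff U_n\mbox{ is hypoabelian}\iff
h_n\notin P(U_n).$$

Apply Theorem \ref{embed}, with $C=1$, to the direct product $H$ of the $U_n$.
By (a) we have $P(G)\cap H=P(H)$. The formula for $x_i$ in Step 1 lets us
compute a word for $h_n$ in the generators of $G$. This proves the second
assertion.

Now apply Theorem \ref{embed}, with $C=1$, to each $U_n$ separately. By (b),
the resulting group $G_n$ is hypoabelian if and only if $U_n$ is. We need a
finite presentation of $G_n$ that is computable from $n$. Step 1 produces
three-generator groups with uniformly recursively enumerable presentations.
By Step 1 again and Higman's theorem, their direct product embeds in a single
finitely presented group $Q$, with computable words for the generators of each
factor. Use this $Q$ in Step 2 for every $n$, adjoining three generators to
serve as $X_0$. The presentation in Lemma \ref{rope}(ii) is then computable
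from $n$. \EndProof

\section{Other classes of groups}

Corollary \ref{hyp} shows that being the fundamental group of a finite
aspherical $2$-complex puts no further restriction on the length. Homological
conditions can do so. Strebel \cite{strebel} proved that the length of an
$E$-group, and in particular of a classical knot group, is $0$, $1$, $2$ or a
limit ordinal. Our constructions do not decide which limit ordinals occur for
knot groups.

Nor do they decide whether Theorem \ref{embed}(b) holds for
$\lambda=\omega$. If $H$ is residually soluble and $C=1$, then the proof,
together with Lemma \ref{free}, gives only $G^{(\omega\cdot4)}=1$.

\end{document}
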